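\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{corollary}[example]{Corollary}

\def\Proof{\noindent \it Proof -- \rm}
\def\qed{\hspace{3.5mm} \hfill \vbox{\hrule height 3pt depth 2 pt width 2mm}
\bigskip}

\def\Sym{{\bf Sym}}
\def\MR{{\bf MR}}
\def\PP{\mathring{\mathcal P}}
\def\GP{{\mathcal P}}
\def\PQ{\mathring{\mathcal Q}}
\def\GQ{{\mathcal Q}}
\def\SG{{\mathfrak S}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Ci{{\mathbb S}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fm{{\mathfrak m}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\Conf{\operatorname{Conf}}
\def\Lie{\operatorname{Lie}}
\def\sgn{\operatorname{sgn}}
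\def\tw{\triangleleft}

\title{The geometry of the higher order peak algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the unital peak algebra of order $r$ is the commutant, among
descent operators, of the multiplications by Lie polynomials of degree
divisible by $r$. It acts on the twisted cohomology of the configuration
spaces of $P_r\times\RR$, where $P_r$ is the pseudo-projective plane, and
contains idempotents which separate the cohomological degrees. This extends to
all roots of unity a theorem of Aguiar, Brauner and Reiner for $r=2$. We also
identify the Jantzen layers of the $(1-q)$-kernel with the twisted homology of
the configuration spaces of a punctured lens space. These results hold in the
Mantaci-Reutenauer algebras of all levels. On the way, we prove the conjecture
of Aguiar, Novelli and Thibon on the image of the $\sharp$ transform.
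\end{abstract}

\maketitle

\section{Introduction}

Descents and peaks of permutations both give rise to algebras. The elements of
$\CC\SG_n$ whose coefficients depend only on the descent set form Solomon's
\emph{descent algebra} \cite{So}. Those whose coefficients depend only on the
peak set form the \emph{peak algebra}, which has a unit if one counts an
initial descent as a peak \cite{ABN}.

In terms of noncommutative symmetric functions, the non-unital peak algebra is
the image of the transformation $A\mapsto(1-q)A$ at $q=-1$ \cite{NCSF2,BHT}.
At a primitive $r$-th root of unity, the image is the \emph{higher order peak
algebra} $\PP$ of Krob and Thibon \cite{KT}. Aguiar, Novelli and Thibon
\cite{ANT} enlarged it to a unital algebra $\GP$. They lifted both algebras to
the Mantaci-Reutenauer algebra of type $B$, and conjectured the Hilbert series
of the lifts. The modules over $\GP$ were then studied in \cite{NST}.

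For $r=2$, one knows why these algebras exist. They come from the
hyperoctahedral groups \cite{ABN}, and Schocker \cite{Sch} characterized $\PP$
by its action on Lie monomials. Recently, Aguiar, Brauner and Reiner
\cite{ABR} proved that the peak idempotents generate the representations of
$\SG_n$ on the cohomology of $\Conf_n(\RR{\rm P}^2\times\RR)$, the space of
$n$ distinct labelled points of $\RR{\rm P}^2\times\RR$. Their proof rests on
the real arrangement of type $B$, which has no counterpart for $r>2$.

In this paper, we obtain all three descriptions for every $r$. We first prove
the conjecture of \cite{ANT}, and show that $\GP_n$ is a quotient of an
algebra of dimension $r^n$ attached to the wreath product $G(r,1,n)$
(Section~\ref{s:gen}). We then characterize $\GP$ as a commutant
(Theorem~\ref{t:comm}), which provides it with Eulerian idempotents $E_l$.

Our main results are topological. Let $P_r$ be obtained by attaching a disc to
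a circle by a map of degree $r$, and let $L_r^\circ$ be the lens space
$L(r,1)$ minus a point. Each carries a local system $\cL$ of monodromy $q$.
We construct canonical isomorphisms of $\SG_n$-modules
\begin{align}
H_c^{n+2l}(\Conf_n(P_r\times\RR),\cL^{\boxtimes n})\otimes\sgn
&\simeq E_l(\CC\SG_n)\,,\label{e:intro1}\\
H_{2n-2l}(\Conf_n(L_r^\circ),\cL^{\boxtimes n})
&\simeq \cJ_l/\cJ_{l-1}\,,\label{e:intro2}
\end{align}
where $(\cJ_l)$ is the Jantzen filtration of $\CC\SG_n$, which measures the
degeneration of $S_n((1-q)A)$ at the root of unity (Theorems~\ref{t:moore} and
\ref{t:lens}). The first module is the sum of the higher Lie modules
$\Lie_\lambda$ for which $\lambda$ has $l$ parts not divisible by $r$. The
second is the sum of those for which $\lambda$ has $l$ parts divisible by $r$.
For $r=2$, \eqref{e:intro1} is Poincar\'e dual to the theorem of \cite{ABR}.

The characters of such cohomology groups can be computed by general methods
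\cite{Pet}. What ties them to the peak algebras is a circle action, whose
fixed locus has one component for each permutation, and which therefore
defines a filtration of the group algebra. We determine this filtration
exactly. The use of a circle action is borrowed from Moseley's work \cite{Mos}
on the Varchenko-Gelfand ring \cite{VG}.

\section{Notations and background}

\subsection{Mantaci-Reutenauer algebras}

The ground field is $\CC$, and the notations for noncommutative symmetric
functions are those of \cite{NCSF1}. A \emph{series} in a graded space is an
infinite sum $f=\sum_n f_n$ with $f_n$ of degree $n$.

Fix a level $m\ge1$. The Mantaci-Reutenauer algebra $\MR$ \cite{MR} is freely
generated by elements $S_n^{(c)}$ of degree $n\ge1$ and color $c\in\ZZ/m$. The
series $\sigma^{(c)}=1+\sum_nS_n^{(c)}$ are grouplike. We set
$S_n=S_n^{(0)}$, $S_0=1$ and $\sigma=\sigma^{(0)}$, and we denote by $\gamma$
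the automorphism $S_n^{(c)}\mapsto S_n^{(c+1)}$. For the internal product $*$,
$\MR_n$ is anti-isomorphic to a subalgebra of the group algebra of
$G(m,1,n)=\ZZ/m\wr\SG_n$. For $m=1$, $\MR=\Sym$.

\subsection{Action on words}
\label{s:action}

Let $H$ be a graded connected cocommutative Hopf algebra, with a graded
automorphism $\gamma$ such that $\gamma^m=1$. Let $\pi_n$ be the projection
onto $H_n$. The assignment $S_n^{(c)}\mapsto\gamma^c\pi_n$ defines a morphism
from $\MR$ to the convolution algebra of $H$, so that every series $F$ of
$\MR$ gives an operator $h\mapsto F(h)$. For $H=\MR$, the splitting formula
says precisely that $F(G)=F*G$.

If $g$ is a grouplike series of $H$, then $F\mapsto F(g)$ is the morphism of
graded Hopf algebras $S_n^{(c)}\mapsto\gamma^c(g_n)$. It commutes with
$\gamma$, whence
\begin{equation}\label{e:comp}
(F*G)(g)=F(G(g))\,.
\end{equation}

We apply this to the free associative algebra $T$ on primitive letters
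$a_i^{(c)}$ ($i\ge1$, $c\in\ZZ/m$), with $\gamma(a_i^{(c)})=a_i^{(c+1)}$. It is
the enveloping algebra of the free Lie algebra $\fg$ on these letters. A word
$b_1\cdots b_j$ is the coefficient of $t_1\cdots t_j$ in
$e^{t_1b_1}\cdots e^{t_jb_j}$, so that a graded operator on $T$ is determined
by its values on grouplike series. The action of $\MR$ on $T$ is faithful,
since $F\mapsto F(a_1^{(0)}\cdots a_n^{(0)})$ is the usual embedding of
$\MR_n$ into the span of colored permutations \cite{MR,Reu}.

For a subspace $V$ of $T$, we write $V[n]$ for its intersection with the span
of the words of length $n$ containing each index $1,\dots,n$ once. The group
$\SG_n$ acts on $T[n]$ by permuting the indices, and this action commutes with
that of $\MR$.

For a Lie algebra $\mathfrak h$, $U_{\le l}(\mathfrak h)$ is the span of the
products of at most $l$ elements of $\mathfrak h$. We set
\begin{equation}
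(P_1,\dots,P_l)=\frac1{l!}\sum_{w\in\SG_l}P_{w(1)}\cdots P_{w(l)}\,,
\end{equation}
and for $V\subseteq\fg$, we denote by $V^{(l)}$ the span of these symmetrized
products with all $P_i\in V$. For $m=1$, the \emph{higher Lie module}
$\Lie_\lambda\subseteq T[n]$ is spanned by the multilinear symmetrized
products of Lie polynomials of degrees $\lambda_1,\lambda_2,\dots$ \cite{Reu}.

\subsection{The $\sharp$ transform}

Let $q$ be a primitive $r$-th root of unity, $r\ge1$. On any $H$ as above, let
$\phi$ be the automorphism equal to $q^n\gamma$ in degree $n$. We set
\begin{equation}
N={\rm lcm}(m,r)\,,\qquad d=r/\gcd(m,r)\,,
\end{equation}
so that $\phi^N=1$ and $d$ is the order of $q^m$. The kernel of the $\sharp$
transform is the grouplike series
\begin{equation}
\theta=\phi(\sigma)^{-1}\sigma\,,\qquad\text{and}\qquad F^\sharp=F*\theta\,.
\end{equation}
The image $\PQ=\MR^\sharp$ is the subalgebra generated by the
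$\gamma^c(\theta_n)$. It is stable under $\gamma$ and $\phi$. We set
$\GQ=\sum_{n\ge0}S_n\PQ$.

For $m=1$, $\theta=\sigma_1((1-q)A)$, and $\PQ$, $\GQ$ are the higher order
peak algebras $\PP$, $\GP$. For $m=2$, $\theta=\sigma_1(A-q\bar A)$, and they
are the algebras denoted by the same letters in \cite{ANT}.

Finally, we split the free Lie algebra as
\begin{equation}
\fg=\fk\oplus\fm\,,\qquad \fk=\{P\in\fg\ |\ \phi(P)=P\}\,,\qquad
\fm=(1-\phi)(\fg)\,.
\end{equation}
For $m=1$, $\fk$ is the sum of the components of degree divisible by $r$. The
Poincar\'e-Birkhoff-Witt (PBW) theorem gives
\begin{equation}\label{e:PBW}
T=\bigoplus_{l\ge0}U(\fk)\,\fm^{(l)}\,,\qquad
U(\fk)\,\fm^{(l)}\simeq U(\fk)\otimes\fm^{(l)}\,.
\end{equation}

\subsection{Circle actions}
\label{s:loc}

Let the circle group $\Ci$ act semialgebraically on a locally compact
semialgebraic set $Z$. Let $H^*$ be either ordinary or compactly supported
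cohomology, and let $H^*_\Ci$ be its equivariant version, a module over
$\CC[u]$ with $\deg u=2$. We shall use the following form of Borel's
localization theorem \cite{AP}.

\emph{If $H^*(Z)$ is concentrated in degrees of one parity, then $H^*_\Ci(Z)$
is a free $\CC[u]$-module, its quotient by $u$ is $H^*(Z)$, and the restriction
to the fixed locus
\begin{equation}
H^*_\Ci(Z)\longrightarrow H^*(Z^\Ci)\otimes\CC[u]
\end{equation}
is injective, and bijective in large degrees.}

All our local systems are associated with finite equivariant Galois coverings.
Their cohomology is made of direct summands of that of the covering, and the
same statement holds for them.

\section{Generators and Hilbert series}
\label{s:gen}

\subsection{Free generators}

For $\xi^m=1$, let $F^{[\xi]}=\frac1m\sum_c\xi^{-c}\gamma^c(F)$. If $F$ has
degree $n$, then $\phi$ multiplies $F^{[\xi]}$ by $q^n\xi$. We say that the
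pair $(n,\xi)$ is \emph{regular} if $q^n\xi\ne1$. Define
\begin{equation}
\kappa=\frac1N\sum_{i=0}^{N-1}\phi^i(\sigma)\,,\qquad
\tau=\kappa^{-1}\sigma\,.
\end{equation}
Thus, $\kappa_n=S_n^{[q^{-n}]}$ if $d$ divides $n$, and $\kappa_n=0$
otherwise. For $m=1$, this factorization of $\sigma$ is due to Krob and Thibon
\cite{KT}.

\begin{theorem}\label{t:gen}
The algebra $\PQ$ is freely generated by the $\tau_n^{[\xi]}$ such that
$n\ge1$ and $(n,\xi)$ is regular. Moreover,
$\GQ=\bigoplus_{j\ge0}\kappa_{jd}\PQ$, and
\begin{equation}\label{e:hilb}
\sum_{n\ge0}\dim\PQ_n\,t^n=\frac{1-t^d}{1-m(t+\dots+t^d)}\,,\qquad
\sum_{n\ge0}\dim\GQ_n\,t^n=\frac{1}{1-m(t+\dots+t^d)}\,.
\end{equation}
\end{theorem}

\Proof
Since $\phi(\kappa)=\kappa$, we have $\theta=\phi(\tau)^{-1}\tau$. In the other
direction,
\begin{equation}
\tau^{-1}=\frac1N\sum_{i=0}^{N-1}\sigma^{-1}\phi^i(\sigma)
=\frac1N\sum_{i=0}^{N-1}
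\theta^{-1}\phi(\theta)^{-1}\cdots\phi^{i-1}(\theta)^{-1}\,.
\end{equation}
Hence $\PQ$ is generated by all the $\tau_n^{[\xi]}$. Now, the average of the
$\phi^i(\tau)$ is $\kappa^{-1}\kappa=1$, which means that $\tau_n^{[\xi]}=0$
when $n\ge1$ and $(n,\xi)$ is not regular.

Modulo products of elements of positive degree, $\tau_n\equiv S_n-\kappa_n$, so
that $\tau_n^{[\xi]}\equiv S_n^{[\xi]}$ for regular pairs. These
$\tau_n^{[\xi]}$ and the $\kappa_{jd}$ ($j\ge1$) therefore form together a
system of free generators of $\MR$. This proves the first assertion. The
relations $\sigma=\kappa\tau$ and $\kappa=\sigma\tau^{-1}$ show that
$\GQ=\sum_j\kappa_{jd}\PQ$, and the sum is direct by freeness. The generators
of $\PQ$ are counted by $mt/(1-t)-t^d/(1-t^d)$, which gives \eqref{e:hilb}.
\qed

\subsection{Level two}

For $m=2$, the pair $(n,1)$ is regular unless $r$ divides $n$. The pair
$(n,-1)$ is regular unless $r$ is even and $n\equiv r/2\bmod r$.

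\begin{corollary}
The conjecture of \cite[Section 6.4]{ANT} is true. A basis of $\MR^\sharp$ is
indexed by the bicolored compositions having no part of color $0$ divisible by
$r$ and, for even $r$, no part of color $1$ congruent to $r/2$ modulo $r$. The
Hilbert series is
\begin{equation}
\frac{1-t^r}{1-2(t+\dots+t^r)}\quad\text{or}\quad
\frac{1-t^r}{1-2(t+\dots+t^r)+t^{r/2}}
\end{equation}
for $r$ odd or even, respectively.\qed
\end{corollary}

In the even case, $d=r/2$, and one recovers the above fraction by multiplying
the numerator and the denominator in \eqref{e:hilb} by $1+t^{r/2}$. The series
predicted in \cite{ANT} for $\GQ$ is correct for odd $r$. For even $r$, it has
to be multiplied by $1+t^{r/2}$, as can already be seen for $r=2$, where
$\dim\GQ_n=2^n$.

\subsection{Wreath products}

Let $\widetilde\GQ$ be the algebra $\GQ$ of level $r$ and parameter $1$. By
\eqref{e:hilb}, $\widetilde\GQ_n$ has dimension $r^n$. We shall see in
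Theorem~\ref{t:comm} that it is closed under $*$. Although \cite{ANT} did not
relate the higher order peak algebras to the groups $G(r,1,n)$, the theorem of
\cite{ABN} has the following analogue.

\begin{corollary}
The algebra morphism $\chi:S_n^{(c)}\mapsto q^{nc}S_n$ restricts to a
surjection $\widetilde\GQ_n\to\GP_n$ preserving internal products.
\end{corollary}

\Proof
The map $\chi$ is a morphism of Hopf algebras such that
$\chi\gamma^c\pi_n=q^{nc}\pi_n\chi$. By Section~\ref{s:action}, it preserves
$*$. It sends $\sigma$ to $\sigma$ and $\gamma(\sigma)^{-1}\sigma$ to
$\sigma_1((1-q)A)$, so that $\chi(\widetilde\GQ)=\GP$.
\qed

\section{The peak algebras as commutants}

\subsection{A grouplike factorization}

The factors $\kappa$ and $\tau$ are not grouplike in general. We now replace
them by grouplike ones. Related factorizations appear in \cite{ABS} for
involutions, and in \cite{NST} for $m=1$.

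\begin{lemma}\label{l:fact}
There are unique primitive series $x,y$ of $\MR$ such that $\sigma=e^xe^y$,
$\phi(x)=x$, and $y$ is in the image of $1-\phi$. The components of $y$ belong
to $\PQ$.
\end{lemma}

\Proof
By the Hausdorff formula, the equation $\sigma=e^xe^y$ expresses $x_n+y_n$ as
$(\log\sigma)_n$ plus a Lie polynomial in the components of lower degree. As
$\phi$ has finite order, this determines $x_n$ and $y_n$.

We then have $\theta=e^{-\phi(y)}e^y$, so that $(1-\phi)(y_n)-\theta_n$ is a
polynomial in the $y_j$ and $\phi(y_j)$ for $j<n$. On the image of $1-\phi$,
the inverse of $1-\phi$ is a polynomial in $\phi$. Since $\PQ$ is
$\phi$-stable, $y_n\in\PQ$ by induction.
\qed

Evaluating on a grouplike series $g$ of $T$, we obtain $g=e^{x(g)}e^{y(g)}$,
where $x(g)$ is a series of $\fk$ and $y(g)$ is a series of $\fm$.

\subsection{The characterization}

For $m=1$ and $r=2$, part (i) below is a theorem of Schocker \cite{Sch}.

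\begin{theorem}\label{t:comm}
Let $F$ be a series of $\MR$.

{\rm(i)} $F(Pf)=0$ for all $P\in\fk$ and $f\in T$ if and only if $F$ is a
series of $\PQ$.

{\rm(ii)} $F(Pf)=PF(f)$ for all $P\in\fk$ and $f\in T$ if and only if
$F=\sigma G$ for a series $G$ of $\PQ$.

Thus, $\GQ_n$ consists of the components of degree $n$ of the series commuting
with left multiplication by $\fk$. In particular, it is a unital
$*$-subalgebra of $\MR_n$.
\end{theorem}

\Proof
Let $K$ be the group of exponentials of series of $\fk$. The vanishing
condition in (i) is equivalent to
\begin{equation}\label{e:inv}
F(kg)=F(g)\quad\text{for all $k\in K$ and all grouplike $g$.}
\end{equation}
Indeed, it clearly implies \eqref{e:inv}, and it is recovered by taking the
coefficient of $st_1\cdots t_j$ for $k=e^{sP}$ and
$g=e^{t_1b_1}\cdots e^{t_jb_j}$.

Since $\phi(k)=k$, we have $\theta(kg)=\phi(kg)^{-1}kg=\theta(g)$. The
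evaluations at $kg$ and at $g$ therefore agree on the generators of $\PQ$, and
every series of $\PQ$ satisfies \eqref{e:inv}. Conversely, \eqref{e:inv} and
\eqref{e:comp} give
\begin{equation}
F(g)=F(e^{y(g)})=(F*e^y)(g)
\end{equation}
for all $g$, so that $F=F*e^y$. The latter series is obtained from $F$ by the
substitution $\sigma^{(c)}\mapsto\gamma^c(e^y)$, and its components are in
$\PQ$ by Lemma~\ref{l:fact}. This proves (i).

In the same way, the commutation condition in (ii) is equivalent to
$F(kg)=kF(g)$. As $(\sigma^{-1}F)(g)=g^{-1}F(g)$, this says that
$\sigma^{-1}F$ satisfies \eqref{e:inv}, whence (ii). Finally, the elements
$(\sigma G)_n=\sum_iS_iG_{n-i}$ exhaust $\GQ_n$, and a commutant is closed
under composition.
\qed

\subsection{Eulerian idempotents}

Define series $E_l$ by
\begin{equation}\label{e:adams}
\sum_{l\ge0}s^lE_l=e^xe^{sy}=\sigma e^{(s-1)y}\,,
\end{equation}
and define the \emph{peak filtration} of $T$ by
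\begin{equation}
\cF_l=U(\fk)\,U_{\le l}(\fg)=\bigoplus_{j\le l}U(\fk)\,\fm^{(j)}\,.
\end{equation}

\begin{proposition}\label{p:idem}
The operator $E_l$ is the projector onto the summand $U(\fk)\fm^{(l)}$ of
\eqref{e:PBW}. The components of degree $n$ of the $E_l$ are orthogonal
idempotents of $\GQ_n$, with sum $S_n$. The algebra $\GQ$ preserves the peak
filtration.
\end{proposition}

\Proof
The operator which multiplies $U(\fk)\fm^{(l)}$ by $s^l$ sends a grouplike
series $g$ to $e^{x(g)}e^{sy(g)}$. It is therefore given by the series
\eqref{e:adams}, whose components are in $\GQ$ by Lemma~\ref{l:fact}.

A monomial in the $S_n^{(c)}$ sends a product of $l$ homogeneous Lie
polynomials to a sum of such products. Hence $\MR$ preserves
$U_{\le l}(\fg)$, and the last assertion follows from Theorem~\ref{t:comm}.
\qed

For $m=1$, the PBW theorem gives
\begin{equation}\label{e:ElLie}
E_l(T[n])\simeq\bigoplus_\lambda\Lie_\lambda\,,
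\end{equation}
the sum being over the partitions of $n$ with exactly $l$ parts not divisible
by $r$. For $m=2$ and $q=-1$, we have $\theta=e^{2y}$, and \eqref{e:adams}
reduces to $\sigma\theta^j$ at $s=2j+1$. In this case, the $E_l$ are the
Eulerian idempotents of type $B$ \cite{BB}. Their images in level one are the
peak idempotents considered in \cite{ABR}.

\section{Pseudo-projective planes}

\subsection{The spaces}
\label{s:spaces}

Let $\zeta=e^{2\pi i/N}$, and let $\mu_N$ be the group generated by $\zeta$.
Let $W$ be the span of the $m$ letters $a^{(c)}$ of a given index, on which
$\zeta$ acts by $\phi$. A Galois covering with group $\mu_N$ then defines a
local system $\cL$ with fiber $W$. For $m=1$, we have $N=r$, and $\cL$ is the
local system of the introduction.

The set
\begin{equation}
\widetilde P=\{(z,w)\in\CC^2\ |\ |z|^2+|w|^2=1,\ z^N\in\RR_{\ge0}\}
\end{equation}
is a union of $N$ discs with a common boundary. The group $\mu_N$ acts freely
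on it by scalar multiplication, and the quotient is the pseudo-projective plane
$P_N$. The circle $\Ci$ acts by rotating $w$. It has a single fixed point on
$P_N$, the image of $(1,0)$.

Let $C_n=\Conf_n(P_N\times\RR)$. Its fixed locus is $\Conf_n(\RR)$, a union of
$n!$ open chambers, which we orient by the standard orientation of $\RR^n$.
Reading the points from left to right, we identify
\begin{equation}\label{e:fixed}
H^n_c(C_n^\Ci,\cL^{\boxtimes n})\otimes\sgn=T[n]\,.
\end{equation}

\subsection{Cohomology and the peak filtration}

\begin{theorem}\label{t:moore}
The compactly supported cohomology of $C_n$ with coefficients in
$\cL^{\boxtimes n}$ is concentrated in the degrees $n+2l$, $0\le l\le n$.
Restriction to the fixed locus is an isomorphism
\begin{equation}\label{e:rees}
H^{n+2l}_{c,\Ci}(C_n,\cL^{\boxtimes n})\otimes\sgn\ \simeq\ \cF_l[n]\,u^l\,.
\end{equation}
Hence $\GQ_n$ acts faithfully on the equivariant cohomology, and this action
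descends to $H^*_c(C_n,\cL^{\boxtimes n})$, where $E_l$ is the projector onto
the degree $n+2l$. As $\SG_n$-modules,
\begin{equation}
H^{n+2l}_c(C_n,\cL^{\boxtimes n})\otimes\sgn\ \simeq\
\cF_l[n]/\cF_{l-1}[n]\ \simeq\ E_l(T[n])\,.
\end{equation}
\end{theorem}

\Proof
For $k\in\ZZ/N$, let $\cL_k$ be the local system of rank one on which $\zeta$
acts by $\zeta^k$. By diagonalizing $\phi$ on $W$, we are reduced to the
coefficients $\cL_{k_1}\boxtimes\dots\boxtimes\cL_{k_n}$, and to the
multilinear words in letters $b_1,\dots,b_n$ such that
$\phi(b_i)=\zeta^{k_i}b_i$. We shall treat arbitrary \emph{weights}
$k_i\in\ZZ/N$, and write $H^j(k_1,\dots,k_n)$ for the corresponding compactly
supported cohomology groups. The weight of a set of letters is the sum of
their weights. A Lie monomial is in $\fk$ if its weight is zero, and in $\fm$
otherwise.

We first compute the Betti numbers. The cellular cochain complex of $P_N$ with
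coefficients in $\cL_k$ has one generator in each of the degrees $0,1,2$. Its
differentials are $\zeta^k-1$ and $1+\zeta^k+\dots+\zeta^{(N-1)k}$. Therefore
$H^*(k)$ is one-dimensional. It lies in degree $1$ if $k=0$, and in degree $3$
otherwise.

The space $C_n$ is open in $C_{n-1}\times C_1$. Its complement is the disjoint
union of the $n-1$ copies of $C_{n-1}$ on which the last point coincides with
one of the others. By induction, the cohomology of the product lies in degrees
of the parity of $n$, and that of the complement in degrees of the opposite
parity. The long exact sequence thus shows that $H^j(k_1,\dots,k_n)=0$ for
$j\not\equiv n\bmod2$, and breaks into
\begin{equation}\label{e:ses}
\begin{split}
0\longrightarrow\bigoplus_{i<n}H^{j-1}(k_1,\dots,k_i+k_n,\dots,k_{n-1})
&\overset{(\delta_i)}{\longrightarrow}H^j(k_1,\dots,k_n)\\
&\longrightarrow\big(H^*(k_1,\dots,k_{n-1})\otimes H^*(k_n)\big)^j
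\longrightarrow0\,.
\end{split}
\end{equation}
A permutation of $\{1,\dots,n\}$ either fixes $n$, or is obtained by inserting
$n$ after some $i<n$ in a cycle. Comparing with \eqref{e:ses}, we find that
$\dim H^{n+2l}(k_1,\dots,k_n)$ is the number of permutations having exactly
$l$ cycles of nonzero weight.

By the PBW theorem, this is also the dimension of the multilinear part of
$\cF_l/\cF_{l-1}$ in $b_1,\dots,b_n$. Indeed, the multilinear Lie polynomials
on a set of $j$ letters form a space of dimension $(j-1)!$, which is the number
of cycles on this set.

Section~\ref{s:loc} now applies. The equivariant cohomology of degree $n+2l$
restricts isomorphically onto $\cG_lu^l$, where $(\cG_l)$ is an increasing
filtration of the multilinear words such that
$\cG_l/\cG_{l-1}\simeq H^{n+2l}(k_1,\dots,k_n)$. Since the dimensions agree, it
remains to prove that $\cG_l$ contains the multilinear part of $\cF_l$. We use
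two operations, both defined equivariantly, and both compatible with
restriction to the fixed locus.

The first one is extension by zero from the open subset
$\prod_i(P_N\times(i,i+1))$ of $C_n$. The equivariant cohomology of the $i$-th
factor has a generator of degree $1$ if $k_i=0$, and of degree $3$ otherwise,
and this generator has a nonzero restriction to the fixed locus. Extending the
product of these generators, we see that $b_1\cdots b_n\in\cG_l$ as soon as at
most $l$ of the weights are nonzero.

The second one is the connecting map $\delta_i$ of \eqref{e:ses}. It raises
both $n$ and the degree by one, so that it sends $\cG_l$ to $\cG_l$. On the
fixed locus, it sends a wall of the hyperplane $x_i=x_n$ to the difference of
the two adjacent chambers, with a sign which does not depend on the wall. Up
to this sign, it is therefore the substitution of $[b_i,b_n]$ for a letter of
weight $k_i+k_n$.

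The same statements hold after any relabelling of the points. Every
multilinear product of Lie monomials $P_1\cdots P_s$ is obtained by successive
substitutions of brackets from a word of length $s$, whose letters have the
weights of the $P_i$. It thus belongs to $\cG_l$ if at most $l$ of its factors
have nonzero weight. The multilinear part of $\cF_l$ is spanned by such
products, and \eqref{e:rees} is proved. The other assertions follow from
Proposition~\ref{p:idem}, on reducing modulo $u$.
\qed

For $m=1$ and $r=2$, $P_N$ is the projective plane, and
$\cL^{\boxtimes n}\otimes\sgn$ is the orientation system of the manifold
$C_n$. By Poincar\'e duality and \eqref{e:ElLie}, $H^{2k}(C_n,\CC)$ is the sum
of the $\Lie_\lambda$ such that $\lambda$ has $n-k$ odd parts. This is the
result of \cite{ABR} in characteristic zero. For $N>2$, the space $P_N$ is
singular, which is why compact supports are needed.

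\section{Lens spaces and the Jantzen filtration}

\subsection{Twisted brackets}

The formula
\begin{equation}
f\tw P=fP-\phi(P)f\qquad(f\in T,\ P\in\fg)
\end{equation}
defines a right action of $\fg$, hence of $T$, on $T$. For a grouplike series
$g$, we have $f\tw g=\phi(g)^{-1}fg$, so that $\theta(f)=1\tw f$ for all $f$.
For $m=1$, this is the description of the $(1-q)$-kernel by iterated
$q$-brackets \cite{NCSF2}. Set
\begin{equation}
\cJ_l=U_{\le l}(\fk)\tw T\,,\qquad\cJ_{-1}=0\,.
\end{equation}
In particular, $\cJ_0$ is the image of the operator $\theta$.

\begin{lemma}\label{l:tw}
Let $M=\bigoplus_j\fm^{(j)}$. The map $f\otimes h\mapsto f\tw h$ is an
isomorphism from $U(\fk)\otimes M$ onto $T$, and it sends
$U_{\le l}(\fk)\otimes M$ onto $\cJ_l$. Hence
$\cJ_l/\cJ_{l-1}\simeq\fk^{(l)}\otimes M$.
\end{lemma}

\Proof
The map respects the PBW filtrations. The associated graded map is the
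endomorphism of the symmetric algebra of $\fg$ induced by the identity of
$\fk$ and by $1-\phi$ on $\fm$, which is bijective. On the other hand,
$T=U(\fk)M$, and $U_{\le l}(\fk)$ is stable under the action of $\fk$, which is
by ordinary brackets. Thus $\cJ_l=U_{\le l}(\fk)\tw M$.
\qed

\subsection{The Jantzen filtration}

Let $\theta_\epsilon$ be the kernel obtained by replacing $q$ by
$qe^\epsilon$. It acts on $T[n][[\epsilon]]$. The $l$-th term of its
\emph{Jantzen filtration} is the space of those $f\in T[n]$ for which the image
of $\theta_\epsilon$ contains an element of the form
$\epsilon^l(f+O(\epsilon))$. For $m=1,2$, the inverse of $\theta_\epsilon$ is
a scalar multiple of the $q$-Klyachko element of type $A$ or $B$
\cite{NCSF1,ANT}, and the filtration describes its poles.

\begin{proposition}\label{p:jan}
The Jantzen filtration of $T[n]$ is $(\cJ_l[n])_{l\ge0}$. The multiplicity of
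$\epsilon^l$ in the Smith normal form of $\theta_\epsilon$ is
$\dim\cJ_l[n]/\cJ_{l-1}[n]$.
\end{proposition}

\Proof
Let $D$ be the derivation of $T$ which multiplies a word by its length.
Replacing $q$ by $qe^\epsilon$ replaces $\phi$ by $\phi e^{\epsilon D}$, which
acts on $U(\fk)$ as $e^{\epsilon D}$.

Let $P_1,\dots,P_l$ be homogeneous elements of $\fk$, of degrees
$d_1,\dots,d_l$, and let $\eta=\sum_it_iP_i$. Let $k$ be the solution of
$Dk=k\eta$ with constant term $1$. It is grouplike, since $\Delta k$ and
$k\otimes k$ satisfy the same equation. The coefficient of $t_1\cdots t_l$ in
$k$ is
\begin{equation}
\langle P_1,\dots,P_l\rangle=\sum_{w\in\SG_l}
\frac{P_{w(1)}\cdots P_{w(l)}}
{d_{w(1)}(d_{w(1)}+d_{w(2)})\cdots(d_{w(1)}+\dots+d_{w(l)})}\,,
\end{equation}
which is a positive multiple of $P_1\cdots P_l$ modulo $U_{\le l-1}(\fk)$.

The series $\theta_\epsilon(k)=(e^{\epsilon D}k)^{-1}k$ is equal to $1$ at
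$\epsilon=0$, and satisfies
\begin{equation}
\frac{d}{d\epsilon}\,\theta_\epsilon(k)
=-(e^{\epsilon D}\eta)\,\theta_\epsilon(k)\,.
\end{equation}
Its part of degree $l$ in the $t_i$ is thus an $l$-fold iterated integral from
$0$ to $\epsilon$, with leading term $(-\epsilon\eta)^l/l!$. We extract the
coefficient of $t_1\cdots t_l$, and use the fact that $\theta_\epsilon(fh)$ is
the result of the deformed twisted action of $h$ on $\theta_\epsilon(f)$. This
gives, for all $h\in T$,
\begin{equation}\label{e:smith}
\theta_\epsilon\big(\langle P_1,\dots,P_l\rangle\,h\big)
=(-\epsilon)^l\big((P_1,\dots,P_l)\tw h+O(\epsilon)\big)\,.
\end{equation}

Choose bases of $\fk$ and $M$ which are homogeneous in each index. Let
$\{P_1,\dots,P_l\}$ and $h$ run over the choices of basis elements whose
product lies in $T[n]$. By \eqref{e:PBW}, the arguments of $\theta_\epsilon$ in
\eqref{e:smith} form a basis of $T[n]$. By Lemma~\ref{l:tw}, the elements
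$(P_1,\dots,P_l)\tw h$ form another basis, adapted to the filtration
$(\cJ_l[n])$. Thus, \eqref{e:smith} is a diagonal form of $\theta_\epsilon$
over $\CC[[\epsilon]]$, and both assertions follow.
\qed

\subsection{Homology of configurations in a lens space}

We regard $S^3$ as the group of unit quaternions, on which $\mu_N$ acts by left
multiplication. The quotient of $S^3\setminus\mu_N$ is the punctured lens space
$L_N^\circ$. Setting $x_0=1$, we obtain a covering of $\Conf_n(L_N^\circ)$ with
group $\mu_N^n$,
\begin{equation}
Y_n=\{(x_1,\dots,x_n)\in(S^3)^n\ |\ x_i\notin\mu_Nx_j\ \text{for}\
0\le j<i\le n\}\,,
\end{equation}
and by definition of $\cL$,
\begin{equation}\label{e:cover}
H_*(\Conf_n(L_N^\circ),\cL^{\boxtimes n})
=H_*(Y_n)\otimes_{\mu_N^n}W^{\otimes n}\,.
\end{equation}
For $N=2$, the spaces $Y_n$ have been studied by Brauner \cite{Br}.

\begin{theorem}\label{t:lens}
The homology \eqref{e:cover} is concentrated in the even degrees between $0$
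and $2n$. There are canonical isomorphisms of $\SG_n$-modules
\begin{equation}
H_{2n-2l}(\Conf_n(L_N^\circ),\cL^{\boxtimes n})\ \simeq\
\cJ_l[n]/\cJ_{l-1}[n]\,.
\end{equation}
In particular, $H_{2n}$ is the image of $\theta$ on $T[n]$, and the Betti
numbers are the multiplicities in the Smith normal form of $\theta_\epsilon$.
\end{theorem}

\Proof
Assume first that $m=N$ and $q=1$. Then $\phi=\gamma$, $W$ is the regular
representation, and \eqref{e:cover} is $H_*(Y_n)$.

Let $\Ci$ act on $S^3$ by conjugation by complex numbers of modulus one. The
resulting action on $Y_n$ commutes with $G(N,1,n)$. Its fixed points are given
by
\begin{equation}
x_j=e^{2\pi i(c_j+s_j)/N}\,,\qquad c_j\in\ZZ/N\,,\quad 0<s_j<1\,,
\end{equation}
where the $s_j$ are distinct. The components of the fixed locus are cells. We
label a cell by the word formed by the letters $a_j^{(c_j)}$, read in
increasing order of the $s_j$. Thus, $H_0(Y_n^\Ci)=T[n]$.

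Identify $S^3\setminus\{1\}$ with $\RR^3$ by stereographic projection, so that
$\Ci$ acts by rotations. For $0\le j<i\le n$ and $c\in\ZZ/N$, with
$(j,c)\ne(0,0)$, the direction from $\zeta^cx_j$ to $x_i$ defines an
equivariant map $\rho_{ijc}:Y_n\to S^2$. The projection $Y_i\to Y_{i-1}$ is a
fiber bundle \cite{FN}, whose fiber is $\RR^3$ minus the $iN-1$ points
$\zeta^cx_j$. The pullbacks of the fundamental class of $S^2$ by the
$\rho_{ijc}$ restrict to a basis of the reduced cohomology of this fiber. By
the Leray-Hirsch theorem, these pullbacks generate the ring $H^*(Y_n)$, and
\begin{equation}\label{e:poinc}
\sum_k\dim H^{2k}(Y_n)\,t^{n-k}=\prod_{i=1}^n(t+iN-1)\,.
\end{equation}

A generator of $H^2(S^2)$ lifts to an equivariant class equal to $u$ at one
pole and to $0$ at the other. With a suitable choice of the pole, its pullback
by $\rho_{ijc}$ restricts on the fixed locus to $u\,h_{ijc}$, where
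\begin{equation}
h_{ijc}=
\begin{cases}
1&\text{if $\arg x_i>\arg(\zeta^cx_j)$,}\\
0&\text{otherwise,}
\end{cases}
\end{equation}
the arguments being taken in $(0,2\pi)$. Let $V_k$ be the space of polynomials
of degree at most $k$ in these functions, with $V_{-1}=0$. By
Section~\ref{s:loc}, the lifted classes generate $H^*_\Ci(Y_n)$ over $\CC[u]$,
and $H^{2k}_\Ci(Y_n)$ restricts isomorphically onto $V_ku^k$. Hence $V_k$ is
stable under $G(N,1,n)$, and $H^{2k}(Y_n)\simeq V_k/V_{k-1}$. Dually,
\begin{equation}\label{e:dual}
H_{2k}(Y_n)\simeq V_{k-1}^\perp/V_k^\perp\,,
\end{equation}
where the orthogonals are taken in $T[n]$. We have to prove that
$\cJ_l[n]=V_{n-l-1}^\perp$ for $0\le l\le n$.

Every element of $\cJ_l[n]$ is a linear combination of multilinear elements
\begin{equation}\label{e:cube}
(P_1\cdots P_j)\tw b_1\cdots b_p\,,\qquad j\le l\,,
\end{equation}
where the $P_i$ are left-normed Lie monomials and the $b_i$ are letters. Such
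an element involves $n-j$ brackets, ordinary or twisted. We realize it as an
alternating sum of $2^{n-j}$ fixed points, with one sign for each bracket.

Choose $0<t_1<\dots<t_j<1$. If $P_i=[\cdots[v_1,v_2],\dots,v_e]$, place $v_1$
at $s=t_i$, and $v_h$ at $s=t_i\pm\alpha_h$ for $h\ge2$, where
$0<\alpha_2<\dots<\alpha_e$ are small. Each of these letters keeps its color.
If $b_h$ has color $c$, place it at the argument $2\pi(c+1\mp\beta_h)/N$, where
$\beta_1>\dots>\beta_p>0$ are small. The upper sign appends $b_h$ on the right
of the word already built, and the lower sign appends $\gamma(b_h)$ on its
left. The alternating sum over all the signs is therefore \eqref{e:cube}.

On these configurations, each function $h_{ijc}$ depends on at most one of the
signs. Indeed, it compares the arguments of two points, each of which stays in
a small neighborhood of some center. If the centers are distinct, the result is
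constant unless one of them is $1$, and it then depends only on the sign of the
point close to $1$. If the centers are equal and different from $1$, it depends
only on the sign of the point with the larger displacement. If both centers are
equal to $1$, it depends only on the sign of the point with the smaller
displacement.

A product of fewer than $n-j$ functions $h_{ijc}$ is thus independent of one of
the signs, and vanishes on \eqref{e:cube}. This shows that
$\cJ_l[n]\subseteq V_{n-l-1}^\perp$.

We conclude by counting dimensions. The multilinear Lie polynomials on $e$
given indices form a free $\CC[\ZZ/N]$-module of dimension $(e-1)!\,N^e$. A
fraction $1/N$ of this dimension lies in $\fk$, and the rest in $\fm$. If
${\rm cyc}(w)$ is the number of cycles of $w$, Lemma~\ref{l:tw} gives
\begin{equation}
\sum_l\dim(\cJ_l[n]/\cJ_{l-1}[n])\,t^l
=\sum_{w\in\SG_n}N^{n-{\rm cyc}(w)}(t+N-1)^{{\rm cyc}(w)}
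=\prod_{i=1}^n(t+iN-1)\,.
\end{equation}
By \eqref{e:poinc} and \eqref{e:dual}, the inclusion is an equality.

Now let $m$ and $q$ be arbitrary, and mark with a tilde the objects of level
$N$ and parameter $1$. The surjection $\widetilde T\to T$ defined by
$\tilde a_i^{(c)}\mapsto\phi^c(a_i^{(0)})$ intertwines $\gamma$ and $\phi$. It
maps $\tilde\fk$ onto $\fk$, by averaging, and hence $\widetilde\cJ_l[n]$ onto
$\cJ_l[n]$. As $W$ is generated by $a^{(0)}$, it identifies $T[n]$ with
$\widetilde T[n]\otimes_{\mu_N^n}W^{\otimes n}$, and the image of any
$\mu_N^n$-stable subspace $B$ with $B\otimes_{\mu_N^n}W^{\otimes n}$. We have
seen that the $\widetilde\cJ_l[n]$ are stable. The theorem follows from
\eqref{e:cover} and from the exactness of the tensor product.
\qed

For $m=1$, Lemma~\ref{l:tw} shows that the $l$-th layer is the sum of the
$\Lie_\lambda$ such that $\lambda$ has exactly $l$ parts divisible by $r$. The
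case $l=0$ is the description of the span of the iterated $q$-brackets found by
Calderbank, Hanlon and Sundaram \cite{CHS}. Theorem~\ref{t:lens} may also be
compared with the result of Denham and Hanlon \cite{DH}, which expresses the
Smith form of the Varchenko matrix at $q=\pm1$ in terms of Betti numbers.

For example, take $m=1$, $r=3$ and $n=4$. The nonzero groups of
Theorem~\ref{t:moore}, twisted by the sign, are
\begin{equation}
H_c^6=\Lie_{4}\oplus\Lie_{31}\,,\quad H_c^8=\Lie_{22}\,,\quad
H_c^{10}=\Lie_{211}\,,\quad H_c^{12}=\Lie_{1111}\,,
\end{equation}
of dimensions $14,3,6,1$. Those of Theorem~\ref{t:lens} are $H_6=\Lie_{31}$, of
dimension $8$, and $H_8$, of dimension $16$.

\section{Further developments}

\subsection{Primitive idempotents}

Let $m=1$. Replacing $sy$ by $\sum_ks_ky_k$ in \eqref{e:adams} and expanding in
the $s_k$, we split the $E_l$ into orthogonal idempotents $E_\mu$, indexed by
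the partitions $\mu$ without parts divisible by $r$. The proof of
Proposition~\ref{p:idem} shows that $E_\mu(T[n])$ is isomorphic to the sum of
the $\Lie_\lambda$ such that $\lambda$ reduces to $\mu$ when its parts
divisible by $r$ are erased. It is nonzero exactly when $n-|\mu|$ is a
nonnegative multiple of $r$. By \cite{NST}, the quotient of $\GP_n$ by its
radical is a product of copies of $\CC$ indexed by the same set. The $E_\mu$
therefore give a complete system of primitive idempotents of $\GP_n$.

\subsection{Higher Dehn-Sommerville relations}

Let $\nu=\phi^{N-1}(\sigma)\cdots\phi(\sigma)\,\sigma$.

\begin{proposition}
The elements annihilated by the $\sharp$ transform form the two-sided ideal
generated by the $\gamma^c(\nu_n)$, $n\ge1$.
\end{proposition}

\Proof
The product $\nu^\sharp=\phi^{N-1}(\theta)\cdots\phi(\theta)\,\theta$
telescopes to $1$, so that the quotient by this ideal maps onto $\PQ$. Modulo
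products, $\nu_n\equiv N\kappa_n$. The quotient is thus generated by the
$S_n^{[\xi]}$ with $(n,\xi)$ regular, and by Theorem~\ref{t:gen}, its dimension
in each degree is at most that of $\PQ$.
\qed

For $m=1$, this determines the image of the adjoint of the $(1-q)$-transform.
It consists of the quasi-symmetric functions $f$ such that
\begin{equation}
f(x_1,\dots,x_i,\,q^{r-1}t,\dots,qt,t,\,x_{i+1},\dots)
\end{equation}
is independent of $t$ for every $i$. For $r=2$, this condition is equivalent to
the generalized Dehn-Sommerville relations \cite{BHvW,ABS}.

\subsection{}

Our arguments are confined to characteristic zero, and they rely on the free
Lie algebra. They say nothing about the torsion of these configuration spaces,
and they do not produce peak algebras for the exceptional reflection groups.

\end{document}
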